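\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathrm{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BO}{\mathcal{BO}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Classifying the bi-orderings on Thompson's group F by displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Navas and Rivas proved that the space of bi-orderings of Thompson's group F consists of eight isolated points and four Cantor sets. We give a short, elementary proof, based on the fact that an element moving an interval off itself is infinitely larger than everything supported inside that interval.

\vspace{0.2cm}

\noindent{\bf Keywords:} Bi-ordered groups, Thompson's group F, displacement.

\vspace{0.2cm}

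\noindent{\bf AMS Mathematics Subject Classification:} 06F15, 20F60.

\section*{Introduction}

A bi-ordering on a group $\Gamma$ is a total order that is preserved by multiplication on either side. These orders form a compact space $\BO(\Gamma)$, and a complete list of its points is rarely available. Such a list is classical for $\Z^2$, whose space of bi-orderings is a Cantor set \cite{sikora}. Non-Abelian examples come from groups of piecewise-linear homeomorphisms: Dlab \cite{dlab} found such groups with only finitely many bi-orderings, and Medvedev \cite{medvedev} described the maximal partial orders on several of them. The case of Thompson's group F was settled by Navas and Rivas \cite{NR} (see also \cite{rivas} and \cite[\S 1.2.4]{DNR}). The aim of this note is to give a simpler proof of their theorem, whose notation we keep.

The group F consists of the increasing piecewise-linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and with slopes in $2^{\Z}$. The support of $f \in \F$ is the closure of the set of points that $f$ moves. For $f \neq id$, its least and greatest points $x_f^-$ and $x_f^+$ are dyadic, and
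$$\lambda(f) = \log_2 f'_+(x_f^-), \qquad \rho(f) = \log_2 f'_-(x_f^+)$$
are nonzero integers. These data define eight bi-orderings (in each line, take either all the upper signs or all the lower ones):

\vspace{0.15cm}

\noindent -- $\preceq_{x^-}^{\pm}$, for which $f \succ id$ means $\pm\lambda(f) > 0$;

\vspace{0.1cm}

\noindent -- $\preceq_{x^+}^{\pm}$, for which $f \succ id$ means $\mp\rho(f) > 0$;

\vspace{0.1cm}

\noindent -- $\preceq_{0,x^-}^{\pm,\mp}$, which gives $f$ its sign for $\preceq_{x^-}^{\pm}$ if $x_f^- = 0$, and the opposite sign otherwise;

\vspace{0.1cm}

\noindent -- $\preceq_{1,x^+}^{\pm,\mp}$, which gives $f$ its sign for $\preceq_{x^+}^{\pm}$ if $x_f^+ = 1$, and the opposite sign otherwise.

\vspace{0.15cm}

\noindent They form the set $\BO_{Isol}(\F)$. We say that four of them are {\em read at $x^-$}, and that the other four are {\em read at $x^+$}. Their restrictions to the derived subgroup $\F'$ account for all the bi-orderings of that group.

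\vspace{0.4cm}

\noindent{\bf Theorem [Dlab].} {\em The group $\F'$ has exactly four bi-orderings, namely the restrictions of $\preceq_{x^-}^{\pm}$ and $\preceq_{x^+}^{\pm}$.}

\vspace{0.4cm}

The remaining bi-orderings on F come from the epimorphism
$$\pi : \F \to \Z^2, \qquad \pi(f) = \big( \log_2 f'_+(0), \log_2 f'_-(1) \big),$$
whose kernel is $\F'$. Choose a bi-ordering on $\Z^2$ and one of the four bi-orderings on $\F'$. Give each $f \notin \F'$ the sign of $\pi(f)$, and each $f \in \F'$ its sign in $\F'$. The result is a bi-ordering on F, since the positive cone chosen in $\F'$ is invariant under conjugation by F. Letting the bi-ordering on $\Z^2$ vary, we get four families $\Lambda_{x^-}^{+}$, $\Lambda_{x^-}^{-}$, $\Lambda_{x^+}^{+}$, $\Lambda_{x^+}^{-}$, named after the restriction to $\F'$.

\vspace{0.4cm}

\noindent{\bf Theorem [Navas--Rivas].} {\em The sets $\BO_{Isol}(\F)$, $\Lambda_{x^-}^{+}$, $\Lambda_{x^-}^{-}$, $\Lambda_{x^+}^{+}$ and $\Lambda_{x^+}^{-}$ form a partition of $\BO(\F)$. The first consists of eight isolated points, and each of the others is a Cantor set.}

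\vspace{0.4cm}

The proof in \cite{NR} applies Conrad's structure theorem \cite{conrad} to F and to copies of F supported on subintervals. It then goes through cases, according to the rank and the coefficients of the resulting homomorphisms to $\mathbb{R}$. Separate arguments give the convexity of $\F'$ in the most delicate case, and the isolation of the eight points.

Here we ask only whether $\F'$ is convex. If it is, the bi-ordering lies in one of the four families. If it is not, there is an inequality $id \prec v \prec u$ with $u \in \F'$ and $v \notin \F'$. Proposition \ref{spread} shows that one such inequality forces the size of elements to be governed by one end of their support, which leaves only the eight special bi-orderings. Their isolation follows at once, because an inequality is an open condition. The same proposition gives Dlab's theorem, so we do not need to assume it. We use neither Conrad's nor H\"older's theorem, nor the finite generation of F, nor the simplicity of $\F'$.

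The tool behind this is Lemma \ref{displace}. Writing commutators in terms of a displacing element is an old device in proofs of simplicity (see for instance \cite{higman}), and our lemma is an order-theoretic version of the displacement inequality of Eliashberg and Polterovich for conjugation-invariant norms \cite{EP}, \cite[\S 2]{BIP}. The use of the copies of F supported on subintervals and of the reflection of $[0,1]$, as well as the attention paid to the convexity of $\F'$, come from \cite{NR}.

\section{Some background}

\subsection{On bi-orderings}

The topology of $\BO(\Gamma)$ is generated by the sets $\{\preceq \,:\, f \succ id\}$, $f \in \Gamma$; it is Hausdorff. Given a bi-ordering, a subgroup $\Gamma_0$ is {\em convex} if $id \prec v \prec u$ and $u \in \Gamma_0$ imply $v \in \Gamma_0$.

Put $|g| = \max\{g,g^{-1}\}$. For $f \neq id$, write $g \ll f$ if $|g|^n \prec |f|$ for every $n \geq 1$. This relation persists when $|g|$ decreases or $|f|$ increases, and $g \ll f$ implies that $fg$ has the same sign as $f$. Since inequalities can be multiplied term by term, we have $|gh| \preceq \max\{|g|,|h|\}^2$ and $|g^m| = |g|^{|m|}$. Hence
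\begin{equation}\label{small}
\{g : g \ll f\} \mbox{ is a subgroup, and it contains $g$ if it contains $g^m$ for some $m \neq 0$.}
\end{equation}

\subsection{On Thompson's group}\label{onF}

By a {\em dyadic interval} we mean a non-degenerate closed interval $I \subset \, ]0,1[$ with dyadic endpoints. We denote by $\F_I$ the group of elements of F with support in $I$. We need three standard facts \cite[Theorem 4.1, Lemmas 4.2 and 4.4]{CFP}.

\vspace{0.15cm}

\noindent{\bf (F1)} The map $\pi$ is onto and has kernel $\F'$. Thus $\F'$ consists of the elements with support in $]0,1[$.

\vspace{0.1cm}

\noindent{\bf (F2)} For each $k$, the group $\F'$ acts transitively on increasing $k$-tuples of dyadic points of $]0,1[$.

\vspace{0.1cm}

\noindent{\bf (F3)} For a dyadic interval $I$, every element of F with support in the interior of $I$ is a product of commutators of elements of $\F_I$.

\vspace{0.15cm}

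\noindent (For $I = [1/4,1/2]$, fact (F3) is (F1) after an affine change of coordinate. The general case follows by (F2).)

Inversion preserves $x_f^-$ and changes the sign of $\lambda(f)$. Conjugation by $\varphi$ sends $x_f^-$ to $\varphi(x_f^-)$ and preserves $\lambda(f)$. If $x_f^- < x_g^-$, then $fg$ and $gf$ have the same $x^-$ and $\lambda$ as $f$. If $x_f^- = x_g^-$ and $\lambda(f) + \lambda(g) \neq 0$, then $x_{fg}^- = x_f^-$ and $\lambda(fg) = \lambda(f) + \lambda(g)$. It follows that the four rules read at $x^-$ do define bi-orderings. Conjugation by the reflection $x \mapsto 1-x$ is an automorphism of F which preserves $\F'$ and exchanges these four with the four read at $x^+$. The words ``by symmetry'' will refer to this automorphism.

If $u,v \in \F'$ are non-trivial and $x_u^+ < x_v^-$, the elements $u^{\pm 1}v^{\pm 1}$ realize all four pairs of signs of $(\lambda,\rho)$. So $\preceq_{x^-}^{\pm}$ and $\preceq_{x^+}^{\pm}$ have four different restrictions to $\F'$. Each restriction is shared by two of the eight rules, and these two disagree on elements with support $[0,1]$. Hence $\BO_{Isol}(\F)$ has exactly eight elements.

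\section{Bi-orderings on $\F'$}

In this section, $\preceq$ is a bi-ordering on a group $\Gamma$ with $\F' \subset \Gamma \subset \F$. We say that $f$ {\em displaces} an interval $I$ if $f(I) \cap I = \emptyset$.

\begin{lem}\label{displace}
{\em If $f \in \Gamma$ displaces a dyadic interval $I$, then $h \ll f$ for every $h \in \F$ with support in the interior of $I$.}
\end{lem}

\begin{proof}
As $f^{-1}$ also displaces $I$, we may assume that $f \succ id$. For $a \in \F_I$, put $\bar a = faf^{-1}$ and $c(a) = \bar a^{-1} a$. Then
$$c(a) = f \cdot (a^{-1} f^{-1} a) \prec f,$$
because the second factor is conjugate to $f^{-1}$. The element $\bar a$ has support in $f(I)$, so it commutes with $\F_I$. Therefore $c(a)^n = c(a^n) \prec f$ for all $n \in \Z$, that is, $c(a) \ll f$. For the same reason, for $a,b \in \F_I$,
$$c(a) \, c(b) \, c(a^{-1}b^{-1}) = (\bar a^{-1} \, \bar b^{-1} \, \bar b \, \bar a) \, (a b a^{-1} b^{-1}) = a b a^{-1} b^{-1}.$$
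The lemma now follows from (\ref{small}) and (F3).
\end{proof}

This lets us turn a single comparison into a general one.

\begin{prop}\label{spread}
{\em Suppose that there are non-trivial $u \in \F'$ and $v \in \Gamma$ such that $x_u^+ < x_v^+$ and $|v| \preceq |u|$. Then $g \ll f$ for all non-trivial $f \in \Gamma$ and $g \in \F'$ with $x_f^- < x_g^-$.}
\end{prop}

\begin{proof}
Since $f$ moves the points just to the right of $x_f^-$, it displaces a dyadic interval $I \subset \, ]x_f^-, x_g^-[$. Likewise, $v$ displaces a dyadic interval $J \subset \, ]x_u^+, x_v^+[$. Now $[x_u^-,x_u^+]$ lies to the left of $J$, and $I$ lies to the left of $[x_g^-,x_g^+]$; all four intervals are contained in $]0,1[$. By (F2), there is $\varphi \in \F'$ which maps $[x_u^-,x_u^+]$ into the interior of $I$, and maps $J$ onto an interval containing $[x_g^-,x_g^+]$ in its interior. As $\varphi v \varphi^{-1}$ displaces $\varphi(J)$, two applications of Lemma \ref{displace} give
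$$g \; \ll \; |\varphi v \varphi^{-1}| \; \preceq \; |\varphi u \varphi^{-1}| \; \ll \; f. \qedhere$$
\end{proof}

Comparisons of this kind determine the bi-ordering up to two signs.

\begin{lem}\label{read}
{\em Suppose that $g \ll f$ for all non-trivial $f,g \in \Gamma$ with $x_f^- < x_g^-$. Then $\preceq$ is the restriction of one of the four bi-orderings read at $x^-$.}
\end{lem}

\begin{proof}
Let $f,g \in \Gamma$ satisfy $m = \lambda(f) > 0$ and $n = \lambda(g) > 0$, with $x_f^-$ and $x_g^-$ both zero or both nonzero. We claim that $f$ and $g$ have the same sign. Conjugating $g$ by means of (F2), we may assume that $x_f^- = x_g^-$. Then $f^n$ and $g^m$ agree up to some point to the right of $x_f^-$. So $h = f^{-n} g^m$ is trivial or satisfies $x_h^- > x_f^-$, and in both cases $h \ll f$. Hence $g^m = f^n h$ has the sign of $f^n$, which proves the claim.

Among the elements with $\lambda > 0$ there is thus one common sign for those with $x^- = 0$ (if any), and one for the others. The remaining non-trivial elements are their inverses. The four choices of these two signs define the four bi-orderings read at $x^-$.
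\end{proof}

\noindent{\bf Proof of Dlab's theorem.} Let $\Gamma = \F'$, and pick non-trivial $u,v \in \F'$ with $x_u^+ < x_v^-$. By symmetry, we may assume that the one on the left is the larger: $|v| \preceq |u|$. Proposition \ref{spread} then gives the hypothesis of Lemma \ref{read}, so $\preceq$ is the restriction of $\preceq_{x^-}^{+}$ or $\preceq_{x^-}^{-}$. We saw in \S\ref{onF} that the four bi-orderings in the statement are distinct. \hfill$\square$

\section{Bi-orderings on $\F$}

\subsection{The isolated bi-orderings}

\begin{prop}\label{nonconvex}
{\em A bi-ordering $\preceq$ on $\F$ belongs to $\BO_{Isol}(\F)$ if and only if $\F'$ is not convex for it.}
\end{prop}

\begin{proof}
Suppose that $id \prec v \prec u$ with $u \in \F'$ and $v \notin \F'$. By (F1) and symmetry, we may assume that $v'_-(1) = 2^m$ with $m \neq 0$. Then $x_u^+ < 1 = x_v^+$, so the conclusion of Proposition \ref{spread} holds. In particular $x_v^- \geq x_u^-$, since otherwise we would have $u \ll v$.

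We check the hypothesis of Lemma \ref{read}. Let $f,g \in \F$ be non-trivial with $x_f^- < x_g^-$, and write $g'_-(1) = 2^n$. Conjugating the pair $(u,v)$ by means of (F2), we may assume that $x_u^- = x_g^-$. Proposition \ref{spread} gives $u \ll f$, and hence $v \ll f$. The element $h = g^m v^{-n}$ is the identity on $[0,x_g^-]$ and has slope $1$ at $1$. So it lies in $\F'$, and the same proposition gives $h \ll f$. By (\ref{small}), we get $g^m = h v^n \ll f$, and then $g \ll f$. Lemma \ref{read} now shows that $\preceq$ belongs to $\BO_{Isol}(\F)$.

Conversely, let $\preceq$ belong to $\BO_{Isol}(\F)$; by symmetry, assume that it is read at $x^-$. Take positive elements $u \in \F'$ and $v \in \F$ with $x_u^- < x_v^-$ and $x_v^+ = 1$. Then $v^{-1}u$ has the same $x^-$ and $\lambda$ as $u$, so it is positive. Thus $id \prec v \prec u$, while $v \notin \F'$.
\end{proof}

The proposition says that
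$$\BO_{Isol}(\F) \; = \bigcup_{u \in \F', \; v \notin \F'} \{ \preceq \,:\, id \prec v \prec u \}.$$
This finite set is therefore open in the Hausdorff space $\BO(\F)$, and so its eight points are isolated.

\subsection{Completing the classification}

Let $\preceq$ be a bi-ordering on F outside $\BO_{Isol}(\F)$, so that $\F'$ is convex. A positive $f \notin \F'$ is then larger than every element of $\F'$, so the whole coset $f\F'$ is positive. Hence the sign of an element $f \notin \F'$ depends only on $\pi(f)$, and these signs define a bi-ordering on $\Z^2$. By Dlab's theorem, the restriction of $\preceq$ to $\F'$ is one of the four listed there. So $\preceq$ lies in one of the four families $\Lambda_{x^-}^{\pm}$, $\Lambda_{x^+}^{\pm}$.

These families are pairwise disjoint, since their restrictions to $\F'$ differ. They are also disjoint from $\BO_{Isol}(\F)$, because $\F'$ is convex for each of their members: if $v \notin \F'$ is positive and $u \in \F'$, then $\pi(u^{-1}v) = \pi(v)$ gives $v \succ u$.

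Finally, each family is the image of a map $\BO(\Z^2) \to \BO(\F)$. This map is injective because $\pi$ is onto. It is continuous because the sign of a given $f$ is either constant or equal to that of $\pi(f)$. As $\BO(\Z^2)$ is a Cantor set \cite{sikora} and $\BO(\F)$ is Hausdorff, each family is a Cantor set. This completes the proof of the theorem of Navas and Rivas. \hfill$\square$

\begin{rem}
The first part of the proof of Proposition \ref{nonconvex} applies to any group $\Gamma$ between $\F'$ and F: a bi-ordering on $\Gamma$ either makes $\F'$ convex or is the restriction of an element of $\BO_{Isol}(\F)$. For instance, $\Gamma = \{f \in \F : f'_+(0) = 1\}$ has ten bi-orderings. There are $2 \times 4$ for which $\F'$ is convex, since $\Gamma/\F' \simeq \Z$, and the other two are the restrictions of $\preceq_{x^-}^{\pm}$. The last remark of the arXiv version of \cite{NR} lists six; it omits the four for which $\F'$ is convex and ordered by $\preceq_{x^-}^{\pm}$.
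\end{rem}

\end{document}
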